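\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\swap}{\mathtt{swap}}
\newcommand{\inc}{\mathtt{inc}}
\newcommand{\val}{\mathit{val}}
\newcommand{\key}{\mathit{key}}
\newcommand{\VSplit}{\ensuremath{\mathsf{VSplit}}}
\newcommand{\VStick}{\ensuremath{\mathsf{VStick}}}
\algrenewcommand\algorithmicindent{1.0em}

\title{Swap and Increment on One Word Are Not in Common2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Test-and-set, swap and fetch-and-add all have consensus number two, and for any
number of threads each has a wait-free linearizable implementation from any of
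the others. The objects they implement form the class Common2, which is now
known to contain stacks and queues. These equivalences treat each instruction as
a separate object, whereas a processor lets all of them act on the same word.

We prove that the difference matters. A word offering both swap and
fetch-and-increment has consensus number two but is not in Common2, even if it
holds one bit and is shared by three threads. We then determine which finite
words with swap are in Common2, for all instruction sets that are closed under
composition or whose members pairwise commute or overwrite: they are those that
avoid two simple violations. Among the usual atomic instructions, swap can be
combined with minimum and maximum, and with nothing else. Finally, we show that
the swap-and-increment word solves exactly the tasks that test-and-set solves,
and that three-thread consensus implements it for any number of threads.
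\end{abstract}

\section{Introduction}
\label{sec:intro}

A concurrent object is linearizable~\cite{HW90} if its calls can be ordered,
consistently with real time, into a run of its sequential specification. It is
wait-free if every call finishes regardless of the other threads. A basic
question is which objects can have both properties when they are built from given
atomic instructions.

For the instructions weaker than compare-and-swap, the answer rests on two
theorems. Herlihy~\cite{Her91} proved that words whose instructions pairwise
commute or overwrite cannot solve consensus for three threads. This covers any
combination of read, test-and-set, swap and fetch-and-add. Afek, Weisberger and
Weisman~\cite{AWW93} proved a converse in two cases: test-and-set implements
every word whose instructions all commute, and every word whose instructions all
overwrite each other. The objects with wait-free implementations from
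test-and-set are called \emph{Common2}. Stacks were later shown to be in this
class~\cite{AGM07}, and very recently so were queues~\cite{DKZ26}. Objects of
consensus number two outside Common2 exist~\cite{Rac94,AEG16,CHT17}, but they
were designed for that purpose. It is therefore natural to expect all of
Herlihy's commute-or-overwrite words to be in Common2, and a standard textbook
even uses that name for them~\cite{HS08}.

Lower bounds are hard to obtain here, because correct implementations need not
decide the order of their calls as they run. The queue of Herlihy and
Wing~\cite{HW90}, which applies increment to one word and swap to others, is the
best-known example. Chakraborty, Henzinger, Sezgin and Vafeiadis~\cite{CHSV15}
verified it without linearization points, by reasoning about which values are
inserted and returned. We use reasoning of the same kind to find a limit of the
two instructions from which that queue is built.

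\subsection*{The Swap-and-Increment Word}

\begin{figure}[ht]
\centering
\begin{tabular}{@{}l@{\quad}|@{\quad}l@{}}
\begin{minipage}[t]{.43\textwidth}
\begin{algorithmic}
\State \textbf{var} $\mathit{cur}\gets$ new counter$(0)$
\Procedure{$\inc$}{{}}
 \While{true}
  \State $\langle c\gets \mathit{cur}\rangle$ \Comment{$I_1$}
  \State $\langle x\gets \mathtt{ADD}(c,2)\rangle$ \Comment{$I_2$}
  \If{$x$ is even} \Return $x/2$ \EndIf
 \EndWhile
\EndProcedure
\end{algorithmic}
\end{minipage}
&
\begin{minipage}[t]{.43\textwidth}
\begin{algorithmic}
\Procedure{$\swap$}{$v$}
 \State $d\gets$ new counter$(2v)$
 \State $\langle c\gets \mathtt{SWAP}(\mathit{cur},d)\rangle$ \Comment{$S_1$}
 \State $\langle x\gets \mathtt{ADD}(c,1)\rangle$ \Comment{$S_2$}
 \State \Return $x/2$
\EndProcedure
\end{algorithmic}
\end{minipage}
\end{tabular}
\caption{A swap-and-increment word that is not wait-free.}
\label{fig:naive}
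\end{figure}

Suppose we want one integer that supports both swap and increment, each returning
the old value. Figure~\ref{fig:naive} shows the obvious attempt. A swap installs
a new counter ($S_1$) and closes the old one by making it odd ($S_2$). An
increment that finds its counter closed tries again. A thread $p$ can thus be
starved by repeating the fragment
\[
 (p:I_1)\cdot(q:S_1,S_2)\cdot(p:I_2).
\]
The usual remedy is helping: a later swap should count the increment of $p$ in
its own result. But compare the fragments
\[
 (p:I_1)\cdot(q:S_1)\cdot(p:I_2)\cdot(q:S_2)
 \quad\text{and}\quad
 (p:I_1)\cdot(q:S_1,S_2)\cdot(p:I_2).
\]
They leave the same memory. The increment has been counted in the first and not
in the second, so a third thread cannot tell whether it should help.

\subsection*{Our Contribution}

We show that no algorithm overcomes this difficulty, and we identify the
instructions that cause it.
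\begin{enumerate}
\item The swap-and-increment word has no wait-free linearizable implementation
for three threads from any objects in Common2 (Corollary~\ref{cor:main}). In
particular, it cannot be built from separate swap and fetch-and-add words, even
with stacks and queues. Increment may be replaced by any instruction that moves
two values to two different values.
\item For finite words with swap whose instructions are closed under composition,
or pairwise commute or overwrite, membership in Common2 is equivalent to the
absence of two violations (Theorem~\ref{thm:class}). We also settle every
combination of swap with add, and, or, xor, min and max
(Corollary~\ref{cor:amo}).
\item Every word whose instructions pairwise commute or overwrite has a
\emph{lock-free} implementation from test-and-set. It has a wait-free one if the
instructions that do not commute overwrite \emph{each other}
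(Theorem~\ref{thm:interfering}).
\item Three-thread consensus objects give a wait-free swap-and-increment word for
any number of threads (Theorem~\ref{thm:three}).
\end{enumerate}
Thus an ordinary memory word lies strictly between two-thread and three-thread
consensus, although it solves the same tasks as test-and-set. To our knowledge,
it is the first read-modify-write object of consensus number two shown to lie
outside Common2.

\subsection*{Paper Outline}

Section~\ref{sec:back} fixes the model. Section~\ref{sec:necessary} defines the
two violations and proves that each rules out wait-freedom.
Section~\ref{sec:sufficient} proves the converse and the classification.
Sections~\ref{sec:interfering} and~\ref{sec:three} give the constructions for
items 3 and 4. Section~\ref{sec:related} discusses related work, and
Section~\ref{sec:conclusion} says what remains open.

\section{Technical Background}
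\label{sec:back}

We write $x\cdot y$ for the concatenation of sequences, $[x_1,\dots,x_k]$ for a
multiset, and $+$ for the sum of multisets.

\subsection*{Words and Behaviors}

A \emph{word} is a triple $(V,F,v_0)$, where $V$ is a set of values, $F$ is a set
of functions $V\to V$ called \emph{instructions}, and $v_0\in V$. An \emph{event}
consists of a unique identifier, an instruction $f$ and a value $x$. We say that
it \emph{returns} $x$ and \emph{writes} $f(x)$. A \emph{behavior} is a finite
sequence of events. It is \emph{legal} if its first event returns $v_0$ and every
other event returns what its predecessor writes.

The identity instruction is a read. The constant function $\swap_c$ with value
$c$ is a swap, and a word \emph{has swap} if $\swap_c\in F$ for all $c\in V$.
Fetch-and-add consists of the functions $x\mapsto x+k$. Test-and-set is the word
$(\{0,1\},\{\swap_1\},0)$.

Instructions $f$ and $g$ \emph{commute} if $f\circ g=g\circ f$, and $g$
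\emph{overwrites} $f$ if $g\circ f=g$. Overwriting is transitive, since
$g\circ f=g$ and $h\circ g=h$ give $h\circ f=h\circ g\circ f=h$. A word is
\emph{interfering} if, of any two of its instructions, either they commute or one
overwrites the other.\footnote{This is the uniform version of the condition, as
in~\cite{AH90}. Herlihy~\cite{Her91} also lets the alternative depend on the
current value. Our counterexamples are interfering in both senses.}
Swaps overwrite everything, so swap together with any commuting family is
interfering.

\subsection*{Histories and Linearizability}

An \emph{implementation} gives deterministic code for each instruction to each of
$n$ threads. The code may use any number of atomic base objects, which always
include read/write registers of unbounded size. A \emph{step} is an invocation, a
response, or one operation on a base object, together with local computation. An
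\emph{execution trace} is a sequence of steps, and its \emph{history} is its
subsequence of invocations and responses.

A \emph{linearization} of a finite history is a legal behavior consisting of all
its completed events and some of its pending ones, in which $e$ comes before $e'$
whenever $e$ responds before $e'$ is invoked. All our implementations are
required to be \emph{linearizable}: each finite history has a linearization.
Nothing relates the linearizations of different histories. An implementation is
\emph{wait-free} if no event takes infinitely many steps, and \emph{lock-free} if
every infinite trace contains infinitely many responses.

\subsection*{The Class Common2}

An object is in \emph{Common2} if for every $n$ it has a wait-free $n$-thread
implementation from test-and-set objects and registers. We freely replace base
objects by wait-free implementations of them, which preserves linearizability,
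wait-freedom and lock-freedom.

A \emph{$k$-consensus object} answers its first $k$ proposals with the first
value proposed. It then enters a single final state, in which it answers $\bot$.
The \emph{consensus number} of an object is the largest number of threads that
can solve consensus wait-free with copies of it and registers. We use two
published results.

\begin{fact}[Herlihy~\cite{Her91}]\label{fact:herlihy}
Registers and interfering words, however initialized, do not solve wait-free
binary consensus for three threads. A word with swap and at least two values
solves consensus for two threads.
\end{fact}

\begin{fact}[Afek, Weisberger and Weisman~\cite{AWW93}]\label{fact:aww}
Fetch-and-add over the integers is in Common2. For every $n$, test-and-set has a
wait-free $n$-thread implementation from two-thread consensus and registers.
\end{fact}

A \emph{log} is an initially empty set of uniquely identified \emph{entries}. The
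operation $\mathtt{read}$ returns the set. The operation $\mathtt{add}(x)$
inserts a fresh entry $x$ and returns the set as it was before. A log does not
reveal the order in which its entries were added.

\begin{lem}\label{lem:log}
Logs are in Common2. So is fetch-and-max over any linearly ordered set.
\end{lem}
\begin{proof}
Number the threads $1,\dots,n$. To add its $k$th entry, thread $i$ writes the
entry to a register indexed by $(i,k)$ and then adds $2^{nk+i}$ to a
fetch-and-add word. A read adds $0$. The binary digits of the result name the
registers holding the set to return. Each operation takes effect at its addition.
For fetch-and-max, add the argument to a log, and return the largest of the
initial value and the arguments in the returned set.
\end{proof}

\section{Necessary Conditions for Wait-Freedom}
\label{sec:necessary}

\subsection*{The Two Violations}

We consider the following properties of a word $(V,F,v_0)$.
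\begin{description}
\item[(\VSplit)] An instruction moves two values to different values. Formally,
there are $f\in F$ and $u,v\in V$ with $f(u)\neq u$, $f(v)\neq v$ and
$f(u)\neq f(v)$.
\item[(\VStick)] Two instructions record permanently which of them came first.
Formally, there are $f,g\in F$ and $u\in V$ such that $f(u)\neq g(u)$, and both
of these values are fixed by both $f$ and $g$.
\end{description}
Increment has \VSplit, even modulo $2$, with $u=0$ and $v=1$. The typical example
of \VStick\ is a pair of compare-and-swap instructions. This second violation is
excluded by the classical argument.

\begin{prop}\label{prop:stick}
A word with swap that has \VStick\ has no wait-free three-thread implementation
from test-and-set objects and registers.
\end{prop}
\begin{proof}
Given an implementation, run $\swap_u$ to completion and take the resulting state
as initial. A thread with input $0$ applies $f$, and one with input $1$ applies
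$g$. The values $u$, $f(u)$ and $g(u)$ are distinct, since otherwise both $f$ and
$g$ would fix $u$. A thread decides its own input if it receives $u$, decides $0$
if it receives $f(u)$, and decides $1$ if it receives $g(u)$. This solves
consensus, contradicting Fact~\ref{fact:herlihy}.
\end{proof}

\subsection*{Excluding \VSplit}

No reduction from consensus can exclude \VSplit, because it occurs in words of
consensus number two. We argue directly, for the following base objects.

\begin{defi}
A deterministic object is \emph{order-blind} if, from every state and for all
operations $\alpha$ and $\beta$, the state reached by $\beta\cdot\alpha$ equals
the state reached by $\alpha\cdot\beta$ or the state reached by $\alpha$ alone.
\end{defi}

Registers, test-and-set objects, swap objects and fetch-and-add objects are
order-blind, also when they can be read. So are $2$-consensus objects, which are
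in their final state after any two operations.

Fix a word with swap, and $f,u,v$ as in \VSplit. Note that $u\neq v$. We use a
client with three threads. First, $q_1$ completes a call of $\swap_u$. After
that, $p$ calls $f$ once, while $q_1$ and $q_2$ make arbitrary sequences of calls
of $\swap_u$ and $\swap_v$. Let $a$ denote the event of $p$. In the rest of this
section, all traces are traces of this client that contain the initial swap.

Suppose that the word has an implementation from order-blind objects such that
\begin{enumerate}
\item[(P1)] $p$ takes finitely many steps in every trace, and
\item[(P2)] after any finite trace, a call of $q_1$ or $q_2$ that runs alone
finishes.
\end{enumerate}
Both hold if the implementation is wait-free.

In a linearization, the predecessor of $a$ is a swap, so $a$ returns $u$ or $v$.
By (P1), every finite trace has an extension in which $a$ returns. Call a finite
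trace \emph{$u$-valent} if $a$ returns $u$ in all such extensions,
\emph{$v$-valent} if it returns $v$ in all of them, and \emph{bivalent}
otherwise. We write $\tau\cdot p$ for $\tau$ followed by the next step of $p$.

\begin{lem}\label{lem:critical}
There are a trace $\tau$, a next step $s$ of some $q_i$, a $u$-valent trace
$\tau_u$ and a $v$-valent trace $\tau_v$ such that
\begin{enumerate}
\item one of $\tau_u,\tau_v$ is $\tau\cdot s\cdot p$, and the other is
$\tau\cdot p\cdot s$ or $\tau\cdot p$; and
\item all base objects, and the thread $q_{3-i}$, are in the same state after
$\tau_u$ as after $\tau_v$.
\end{enumerate}
\end{lem}
\begin{proof}
The trace consisting of the initial swap is bivalent: $a$ returns $u$ if it runs
at once, and $v$ if a $\swap_v$ is completed first. If every bivalent trace had a
bivalent extension containing a further step of $p$, we would obtain a trace
violating (P1). Hence there is a bivalent $\tau_0$ such that
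$\tau_0\cdot\sigma\cdot p$ is not bivalent for any sequence $\sigma$ of steps of
$q_1$ and $q_2$.

Every extension of $\tau_0$ in which $a$ returns has a prefix of this form, so
both valencies occur among these traces. Choose a shortest $\sigma$ for which the
valency differs from that of $\tau_0\cdot p$. Write $\sigma=\sigma'\cdot s$ and
$\tau=\tau_0\cdot\sigma'$. Then $\tau\cdot p$ and $\tau\cdot s\cdot p$ have
opposite valencies, and $\tau\cdot p\cdot s$ has the valency of $\tau\cdot p$.

If $s$ and the step of $p$ do not access the same base object, then
$\tau\cdot s\cdot p$ and $\tau\cdot p\cdot s$ leave all base objects in the same
state. If they do, order-blindness gives the same conclusion for
$\tau\cdot s\cdot p$ and one of $\tau\cdot p\cdot s$ and $\tau\cdot p$. The
remaining thread takes no step after $\tau$ in any of these traces.
\end{proof}

For consensus, such a pair of traces would already be a contradiction. Here it is
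not, since the third thread is not asked for the result of $a$, and a pending
swap can be linearized differently in the two traces. We obtain the contradiction
by counting values.

\begin{lem}\label{lem:balance}
Let $b$ be a legal behavior whose last event writes $z$. If $R$ and $W$ are the
multisets of values returned and written in $b$, then $R+[z]=W+[v_0]$.
\end{lem}
\begin{proof}
Both sides list the successive values of the word.
\end{proof}

We can now prove the lower bound.

\begin{thm}\label{thm:split}
A word with swap that has \VSplit\ has no three-thread implementation from
order-blind objects that satisfies {\rm(P1)} and {\rm(P2)}. In particular, it has
no wait-free one.
\end{thm}
\begin{proof}
Take $\tau,s,\tau_u,\tau_v$ from Lemma~\ref{lem:critical}. Let $r$ be the swap to
which the step $s$ belongs, and let $q$ be the swapping thread that does not
execute $r$. The hypothesis \VSplit\ and the conclusion of the lemma are
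symmetric in $u$ and $v$, so we may assume that $r$ is a $\swap_u$.

Let $q$ run alone after $\tau_u$ or $\tau_v$. It finishes its pending call, if it
has one, then executes a $\swap_u$, called $e_1$, and then a $\swap_v$, called
$e_2$. These calls finish by (P2), and by Lemma~\ref{lem:critical} their results
are the same in the two cases.

Let $K$ consist of the events completed in $\tau$ and the further events of $q$
up to and including $e_1$. The results of these events do not depend on the case.
All events of $K$ other than $e_1$ finish before $e_1$ is invoked. The only
events outside $K$ are $a$, $r$ and $e_2$. Define
\[
 X=(\text{values returned in }K)+[u],\qquad
 Y=(\text{values written in }K)+[v_0].
\]
We examine three traces.

\emph{First trace.} After $\tau_v$, run $q$ until $e_1$ finishes, and then run
$p$ until $a$ has returned $v$. In a linearization, only $a$ and $r$ can follow
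$e_1$. Both $e_1$ and $r$ write $u$, so $a$ comes before $e_1$. The prefix ending
with $e_1$ therefore consists of $K$, $a$ and possibly $r$. By
Lemma~\ref{lem:balance},
\begin{equation}\label{eq:one}
 X+[v,y]=Y+[f(v),u],
\end{equation}
where $y$ is the result of $r$ if $r$ is in the prefix, and $y=u$ otherwise.

\emph{Second trace.} After $\tau_v$, run $q$ until $e_2$ finishes, and then run
$p$ until $a$ has returned $v$. For the same reason as before, $a$ is not
linearized between $e_1$ and $e_2$. So the predecessor of $e_2$ is $e_1$ or $r$,
and $e_2$ returns $u$.

\emph{Third trace.} After $\tau_u$, run $q$ until $e_2$ finishes, and then run
$p$ until $a$ has returned $u$. As in the second trace, $e_2$ returns $u$. Hence,
in a linearization, the prefix strictly before $e_2$ contains $K$ and ends by
writing $u$. We claim that for some value $z$,
\begin{equation}\label{eq:two}
 X+[z]=Y+[f(u)].
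\end{equation}
If the prefix contains $a$, Lemma~\ref{lem:balance} gives $X+[u,z]=Y+[f(u),u]$,
where $z$ is the result of $r$ if $r$ is in the prefix, and $z=u$ otherwise. This
implies~\eqref{eq:two}. If instead $a$ follows $e_2$, then $r$ lies between them,
because $e_2$ writes $v$ and $a$ returns $u$. The prefix then consists of $K$
alone, so $X=Y$, and~\eqref{eq:two} holds with $z=f(u)$.

Eliminating $X$ and $Y$ from \eqref{eq:one} and \eqref{eq:two} gives
\[
 [v,\,f(u),\,y]=[u,\,f(v),\,z].
\]
By \VSplit, neither $v$ nor $f(u)$ belongs to $\{u,f(v)\}$. The left side thus
has at least two members outside this set, counted with multiplicity, and the
right side has at most one. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:main}
Let $V$ be $\mathbb Z$ or $\mathbb Z/N\mathbb Z$ with $N\geq2$. The word over $V$
with swap and increment is interfering and has consensus number two. It has no
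wait-free three-thread implementation from any collection of objects in Common2.
\end{cor}
\begin{proof}
The consensus number is given by Fact~\ref{fact:herlihy}. An implementation from
objects in Common2 would yield one from test-and-set objects and registers, which
Theorem~\ref{thm:split} excludes.
\end{proof}

\section{Sufficient Conditions for Wait-Freedom}
\label{sec:sufficient}

\subsection*{Words without Violations}

If a word does not have \VSplit, then each instruction $f$ other than the
identity sends all the values it moves to one value $c_f$. We call such an $f$ a
\emph{conditional write}, with \emph{target} $c_f$ and \emph{basin}
$B_f=f^{-1}(c_f)$. It maps $B_f$ to $c_f$ and fixes every other value. Note that
$c_f\in B_f$. For a swap, the basin is $V$.

\begin{defi}
For conditional writes $f$ and $g$, write $f\sqsubset g$ if
$g(B_f)\not\subseteq B_f$. A word is \emph{nested} if all its instructions other
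than the identity are conditional writes, and $f\sqsubset g$ implies
$B_f\subseteq B_g$.
\end{defi}

If $f\sqsubset g$, then $c_g\notin B_f$. In a nested word the inclusion
$B_f\subseteq B_g$ is therefore strict.

\begin{lem}\label{lem:nested}
Suppose that a word has neither \VSplit\ nor \VStick. If it is interfering, or if
its instructions are closed under composition, then it is nested.
\end{lem}
\begin{proof}
Let $f\sqsubset g$, and choose $u\in B_f$ with $g(u)=c_g\notin B_f$. Then
$f(g(u))=c_g\neq c_f=f(u)$. Suppose that some $w\in B_f$ is outside $B_g$. Then
$g(w)=w\neq c_g$ and $f(g(w))=c_f$.

Let the word be interfering. The value $u$ shows that $f$ does not overwrite $g$.
The function $g\circ f$ takes the same value at $u$ and $w$, whereas neither $g$
nor $f\circ g$ does. So $g$ does not overwrite $f$, and they do not commute. This
is a contradiction.

Now let the instructions be closed under composition. The instruction $f\circ g$
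moves $u$ to $c_g$ and sends $w$ to $c_f$. As there is no \VSplit, we have
$w=c_f$. Then $f(u)=c_f$ and $g(u)=c_g$ are both fixed by $f$ and by $g$, which
is \VStick.
\end{proof}

\subsection*{Implementing Nested Words}

We implement a finite nested word from one fetch-and-max word. The idea is to
assign priorities to the instructions whose basin contains the current value.
Each is placed below all instructions that could move the value out of its basin.
Subject to this constraint, the instructions take turns at each priority.

Let $F'$ be the set of conditional writes of the word, let $m=|F'|$, and assume
$m\geq1$, since otherwise there is nothing to implement. Fix an enumeration of
$F'$. For $u\in V$ and $D\subseteq F'$, call $f\in F'\setminus D$ a
\emph{candidate} for $(u,D)$ if $u\in B_f$ and every $g$ with $f\sqsubset g$ is
in $D$.

\begin{lem}\label{lem:candidate}
For every $f\in F'\setminus D$ there is $g\in F'$ such that $f(c_g)=c_g$ and $g$
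is a candidate for $(u,D)$ for all $u\in B_f$.
\end{lem}
\begin{proof}
Follow a chain $f=g_0\sqsubset g_1\sqsubset\dots\sqsubset g_k=g$ in
$F'\setminus D$ until it cannot be continued. It ends because the basins increase
strictly. Since $B_f\subseteq B_g$, the instruction $g$ is a candidate as
claimed. If $k=0$, then $c_g=c_f$. Otherwise
$c_g\notin B_{g_{k-1}}\supseteq B_f$. In both cases $f$ fixes $c_g$.
\end{proof}

We \emph{decode} a tuple $\sigma\in\mathbb N^m$ as follows. Start with $u=v_0$
and $D=\emptyset$, and carry out these steps for $j=1,\dots,m$.
\begin{enumerate}
\item If there is no candidate for $(u,D)$, stop. Otherwise let $h$ be the first
candidate.
\item Repeat $\sigma_j$ times: set $u$ to $c_h$, and then advance $h$ cyclically
to the next candidate for $(u,D)$. One exists, since $h$ itself is still a
candidate.
\item Define $f_j=h$ and insert it into $D$.
\end{enumerate}
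Let $\val(\sigma)$ be the final $u$, and call $f_1,f_2,\dots$ the \emph{list} of
$\sigma$. Its members are distinct, and $f_j$ depends only on
$\sigma_1,\dots,\sigma_j$. Put
\[
 \sigma^{+j}=(\sigma_1,\dots,\sigma_{j-1},\sigma_j+1,0,\dots,0).
\]
By construction, $\val(0,\dots,0)=v_0$, and $\val(\sigma^{+j})=c_{f_j}$ whenever
$f_j$ is defined.

\begin{lem}\label{lem:list}
An instruction $f\in F'$ is in the list of $\sigma$ iff $\val(\sigma)\in B_f$.
\end{lem}
\begin{proof}
($\Rightarrow$) When $f$ is inserted into $D$, we have $u\in B_f$, and all $g$
with $f\sqsubset g$ are already in $D$. Each later change replaces $u$ by $h(u)$
for some $h\notin D$, and so keeps it in $B_f$.

($\Leftarrow$) If decoding completes all $m$ rounds, every member of $F'$ is
listed. Otherwise there is no candidate for the final pair $(u,D)$. By
Lemma~\ref{lem:candidate}, every $f$ with $u\in B_f$ is then in $D$.
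\end{proof}

The \emph{ancestors} of $\sigma$ are the tuples
$(\sigma_1,\dots,\sigma_{j-1},k,0,\dots,0)$ with $1\leq j\leq m$ and
$0\leq k\leq\sigma_j$. There are finitely many, and $\sigma$ is one of them. The
implementation is given in Figure~\ref{fig:nested}. It uses a fetch-and-max word
$M$ over $\mathbb N^m$, ordered lexicographically and initially zero.

\begin{figure}[ht]
\begin{algorithmic}[1]
\Procedure{$\mathtt{apply}$}{$f$}
 \State $\langle\mathit{first}\gets M\rangle$; \ $\sigma\gets\mathit{first}$
 \While{true}
  \If{$f$ fixes $\val(\pi)$ for some ancestor $\pi\geq\mathit{first}$ of $\sigma$}
   \State \Return $\val(\pi)$ \label{ln:noop}
  \EndIf
  \State $j\gets$ the position of $f$ in the list of $\sigma$
  \State $\langle\mathit{old}\gets\mathtt{MAX}(M,\sigma^{+j})\rangle$
  \If{$\mathit{old}<\sigma^{+j}$}
   \State \Return $\val(\mathit{old})$ \label{ln:win}
  \EndIf
  \State $\sigma\gets\mathit{old}$
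 \EndWhile
\EndProcedure
\end{algorithmic}
\caption{A nested word from fetch-and-max.}
\label{fig:nested}
\end{figure}

\begin{prop}\label{prop:nested}
Every nested word with finitely many values is in Common2.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:log} we may treat $M$ as atomic. If a call reaches the
computation of $j$, then $f$ moves $\val(\sigma)$, so $j$ exists by
Lemma~\ref{lem:list}.

\emph{Linearizability.} We take $\val(M)$ as the value of the implemented word. A
call changes $M$ exactly when it is about to return at line~\ref{ln:win}. In that
case $\sigma\leq\mathit{old}<\sigma^{+j}$, so $\mathit{old}$ and $\sigma$ agree
in their first $j$ components. Hence $f$ also has position $j$ in the list of
$\mathit{old}$, and $\sigma^{+j}=\mathit{old}^{+j}$. By Lemma~\ref{lem:list}, the
value changes from $\val(\mathit{old})\in B_f$ to $c_f=f(\val(\mathit{old}))$. We
linearize the call at this step.

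Every ancestor of $\mathit{old}^{+j}$ other than itself is an ancestor of
$\mathit{old}$. By induction, $M$ has held every ancestor of its current content.
As $M$ only increases, a tuple $\pi$ used at line~\ref{ln:noop} was held by $M$
at some moment between the call's first read and its return. We linearize the
call at that moment, where it leaves the value unchanged.

\emph{Wait-freedom.} Suppose that a call of $f$ iterates forever, so that
$f\in F'$. Each iteration strictly increases $\sigma$, so $M$ changes infinitely
often. Each change has the form $\mathit{old}\mapsto\mathit{old}^{+i}$. Let $i$
be the least index that occurs infinitely often. From some time on, the first
$i-1$ components of $M$ and of $\sigma$ form a fixed tuple $\alpha$, and their
$i$th components grow without bound. Let $D=\{f_1,\dots,f_{i-1}\}$ be the part of
the list determined by $\alpha$.

If $f\in D$, a later iteration has $j<i$. Its tuple $\sigma^{+j}$ exceeds every
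tuple starting with $\alpha$, and the call returns. So $f\notin D$. Take $g$ from
Lemma~\ref{lem:candidate}.

For all large $k$, the tuple $\pi_k=(\alpha,k,0,\dots,0)$ is at least
$\mathit{first}$ and is an ancestor of some later $\sigma$. As the call never
returns, $f$ moves $\val(\pi_k)$. Thus $\val(\pi_k)\in B_f$, and $g$ is a
candidate for $(\val(\pi_k),D)$. Now $\val(\pi_k)$ is the value of $u$ after $k$
repetitions of step~2 in round $i$ of decoding. That step never passes over a
candidate, so it selects $g$ infinitely often. Hence $\val(\pi_k)=c_g$ for
arbitrarily large $k$. But $f$ fixes $c_g$, a contradiction.
\end{proof}

\subsection*{The Classification}

\begin{thm}\label{thm:class}
Consider a word with swap and finitely many values that is interfering or whose
instructions are closed under composition. The following are equivalent.
\begin{enumerate}
\item The word is in Common2.
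\item It has a wait-free three-thread implementation from test-and-set objects
and registers.
\item It has neither \VSplit\ nor \VStick.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$ holds by definition. $(2)\Rightarrow(3)$ follows from
Theorem~\ref{thm:split} and Proposition~\ref{prop:stick}. $(3)\Rightarrow(1)$
follows from Lemma~\ref{lem:nested} and Proposition~\ref{prop:nested}.
\end{proof}

The same results settle the usual atomic memory operations. Each name below
stands for a family of instructions, one for every operand.

\begin{cor}\label{cor:amo}
Consider a word of $w\geq2$ bits with read, swap, and any selection of add, and,
or, xor, min and max, where min and max refer to one linear order. It is in
Common2 iff the selection contains nothing other than min and max.
\end{cor}
\begin{proof}
($\Rightarrow$) Adding $1$ and flipping the lowest bit have \VSplit\ at the
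values $0$ and $1$. Setting the lowest bit has it at $0$ and $2$, and clearing
the lowest bit has it at $1$ and $3$. Apply Theorem~\ref{thm:split}.

($\Leftarrow$) Unless it is the identity, $\max_c$ is a conditional write with
basin $\{x\mid x\leq c\}$. The only instructions that leave this basin are swaps
and the $\max_d$ with $d>c$, and their basins contain it. The case of $\min_c$ is
symmetric, and no instruction leaves the basin of a swap. So the word is nested,
and Proposition~\ref{prop:nested} applies.
\end{proof}

\section{Implementing Interfering Words}
\label{sec:interfering}

We next show how much of the expected converse to Fact~\ref{fact:herlihy} is
true. In this section words may be infinite and need not have swap.

\subsection*{Reading a Value from a Log}

Suppose that each log entry $x$ carries a function $f_x$ and a \emph{view} $P_x$,
which is an earlier content of the log. Suppose also that $\lhd$ is a strict
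partial order on entries such that
\begin{enumerate}
\item[(O1)] if $x\lhd y$, then $f_y$ overwrites $f_x$; and
\item[(O2)] if $x$ and $y$ are incomparable, then $f_x$ and $f_y$ commute.
\end{enumerate}

\begin{defi}
An ordering of a finite set of entries is \emph{admissible} if each view $P_x$ is
the set of entries of a prefix not containing $x$. We classify the entries from
left to right. An entry $x$ is \emph{void} if some earlier effective entry
$y\notin P_x$ satisfies $x\lhd y$, and we then say that $y$ \emph{voids} $x$.
Otherwise $x$ is \emph{effective}. The \emph{value} of the ordering is obtained
by applying the functions of its effective entries to $v_0$, in order.
\end{defi}

The order in which the entries were really added is admissible. The threads do
not know this order, but they do not need it.

\begin{lem}\label{lem:invariance}
All admissible orderings of a set $S$ have the same value. If two of them end in
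the same entry, that entry is effective in both or in neither.
\end{lem}
\begin{proof}
Assume that $S$ has an admissible ordering. The views of its entries, with
$\emptyset$ and $S$, then form a chain under inclusion. Call the differences of
consecutive members \emph{blocks}. An ordering is admissible iff it lists the
blocks one after another. So any two admissible orderings are connected by
exchanges of adjacent entries within a block, and a common last entry need not be
moved. It suffices to show that one such exchange, of entries $y$ and $z$,
preserves the value and the status of every other entry.

Every view contains both $y$ and $z$ or neither. In particular, $y\notin P_z$ and
$z\notin P_y$. Entries before the pair are unaffected. If one of $y,z$ is voided
by an entry before the pair, it is void in both orderings and influences nothing.
If $y$ and $z$ are incomparable, no status changes, and the value is preserved by
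(O2).

In the remaining case we may assume that $y\lhd z$ and that neither is voided by
an entry before the pair. In the order $y\cdot z$ both are effective, and in the
order $z\cdot y$ only $z$ is. By (O1), the value after the pair is the same. If
$y$ voids a later entry $x$, then $x\lhd y\lhd z$ and $z\notin P_x$, so $z$ voids
$x$ too. By induction, all later entries keep their status.
\end{proof}

We write $\val(S)$ for the common value. A thread whose operation
$\mathtt{add}(x)$ returns $S$ can compute $\val(S)$. It can also decide whether
$x$ is effective in the real order, using any admissible ordering of $S\cup\{x\}$
that ends in $x$.

\subsection*{The Construction}

The implementation in Figure~\ref{fig:log} uses one log $L$. A \emph{note} is an
entry with the identity function and the empty view that is incomparable to all
other entries. Keys are compared lexicographically, and different entries have
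different keys.

\begin{figure}[ht]
\begin{algorithmic}[1]
\Procedure{$\mathtt{apply}$}{$f$}
 \State $\langle t\gets|L.\mathtt{add}(\text{a fresh note})|\rangle$
 \For{$k=1,2,\dots$}
  \State $\langle P\gets L.\mathtt{read}()\rangle$
  \State $x\gets$ a fresh entry with $f_x=f$, $P_x=P$ and $\key(x)=(t,k)$
  \State $\langle S\gets L.\mathtt{add}(x)\rangle$
  \If{$x$ is effective} \Return $\val(S)$ \EndIf
 \EndFor
\EndProcedure
\end{algorithmic}
\caption{An interfering word from a log.}
\label{fig:log}
\end{figure}

\begin{thm}\label{thm:interfering}
For every $n$, every interfering word has a lock-free $n$-thread implementation
from test-and-set objects and registers. If any two of its instructions commute
or overwrite each other, then it is in Common2.
\end{thm}
\begin{proof}
For entries other than notes, let $x\lhd y$ if $f_y$ overwrites $f_x$, and either
$f_x$ does not overwrite $f_y$ or $\key(y)<\key(x)$. This relation is
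irreflexive. To see that it is transitive, let $x\lhd y\lhd z$. Then $f_z$
overwrites $f_x$. If $f_x$ also overwrites $f_z$, then all three functions
overwrite each other, and so $\key(z)<\key(y)<\key(x)$. Condition (O1) is
immediate. If two distinct entries other than notes are incomparable, neither
function overwrites the other, so they commute. This gives (O2).

A call adds at most one effective entry other than its note. We linearize it at
that step, which changes $\val(L)$ from $\val(S)$ to $f(\val(S))$. No other step
changes $\val(L)$, so the implementation is linearizable. An iteration fails only
if another call adds its effective entry during that iteration, and that call
returns at its next step. As there are finitely many threads, the implementation
is lock-free.

Under the stronger hypothesis, instead let $x\lhd y$ if $f_x$ and $f_y$ overwrite
each other and $\key(y)<\key(x)$. This is again a strict partial order satisfying
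(O1) and (O2). Now an iteration can fail only because of a call with a smaller
$t$. Such a call was already pending when the failing call added its note, so
there are at most $n-1$ of them. Each causes at most one failure. Every call
therefore returns within $n$ iterations.
\end{proof}

In a \emph{task}, each thread receives one input and produces one output, subject
to a relation between inputs and outputs. Consensus, set agreement and renaming
are tasks.

\begin{cor}\label{cor:tasks}
Every task that is solvable wait-free with interfering words and registers is
solvable wait-free with test-and-set objects and registers.
\end{cor}
\begin{proof}
Fix the inputs. By K\H{o}nig's lemma, the given protocol makes a bounded number
of calls on its words. Replace the words by their lock-free implementations.
Linearizability preserves the correctness of the outputs and the boundedness of
the number of calls. An infinite trace would thus take infinitely many steps
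inside one implementation with only finitely many responses, contradicting
lock-freedom.
\end{proof}

Hence Corollary~\ref{cor:main} could not have been proved by a reduction from any
task.

\section{Wait-Freedom from Three-Thread Consensus}
\label{sec:three}

In the introduction, a third thread needed the outcome of a race between two
others. We now show that giving it this ability is enough. Consider a word whose
instructions are the swaps and a family $G$ of pairwise commuting functions.

An \emph{epoch} is a value tagged with a unique identifier. Each swap replaces
the current epoch by a fresh one, and we say that it \emph{closes} the old epoch.
Each call of an instruction in $G$ must be assigned to one epoch. The caller has
to learn which epoch this is, and each closer has to learn whether it is the
epoch it closes.

\subsection*{Assigning a Call to an Epoch}

For each such call we use a separate copy of the protocol in
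Figure~\ref{fig:assign}. It has registers $R[0],\dots,R[n]$, initially $\bot$,
and $3$-consensus objects $C_1,\dots,C_n$.

\begin{figure}[ht]
\centering
\begin{tabular}{@{}l@{\quad}|@{\quad}l@{}}
\begin{minipage}[t]{.44\textwidth}
\begin{algorithmic}
\Procedure{$\mathtt{choose}$}{$e_0$}
 \State $R[0]\gets e_0$; \ $i\gets0$
 \For{$k=1$ \textbf{to} $n$}
  \If{$R[k]\neq\bot$} $i\gets k$ \EndIf
 \EndFor
 \State $\ell\gets\max(i,1)$
 \For{$j=\ell$ \textbf{to} $n$}
  \State $i\gets C_j.\mathtt{propose}(i)$
 \EndFor
 \State \Return $R[i]$
\EndProcedure
\end{algorithmic}
\end{minipage}
&
\begin{minipage}[t]{.48\textwidth}
\begin{algorithmic}
\Procedure{$\mathtt{claim}$}{$e$} by thread $i$
 \If{$R[i]=\bot$}
  \State $R[i]\gets e$
  \If{$\mathtt{climb}(i)$} \Return true \EndIf
 \EndIf
 \If{$R[0]=e$} \Return $\mathtt{climb}(0)$ \EndIf
 \State \Return false
\EndProcedure
\Procedure{$\mathtt{climb}$}{$i$}
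 \For{$j=\max(i,1)$ \textbf{to} $n$}
  \If{$C_j.\mathtt{propose}(i)\neq i$} \Return false \EndIf
 \EndFor
 \State \Return true
\EndProcedure
\end{algorithmic}
\end{minipage}
\end{tabular}
\caption{The assignment protocol.}
\label{fig:assign}
\end{figure}

\begin{lem}\label{lem:assign}
Suppose that $\mathtt{choose}(e_0)$ is called once, that $\mathtt{claim}(e)$ is
called at most once for each $e$, and that all these calls finish. Then the
result $e^*$ of $\mathtt{choose}$ is $e_0$ or the argument of a claim, and a call
$\mathtt{claim}(e)$ returns true iff $e=e^*$.
\end{lem}
\begin{proof}
Each register is written at most once, and $\mathtt{climb}(i)$ is called at most
once for each $i$. The object $C_1$ is accessed only by $\mathtt{choose}$,
$\mathtt{climb}(0)$ and $\mathtt{climb}(1)$. By induction, each $C_j$ with
$j\geq2$ is accessed only by $\mathtt{choose}$, by $\mathtt{climb}(j)$, and by
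$\mathtt{climb}(i)$ for the value $i$ decided by $C_{j-1}$. So no object receives
more than three proposals. Moreover, every proposal to $C_j$ with $j\geq2$ is
either $j$ or the decision of $C_{j-1}$.

Let $i^*$ be the decision of $C_n$. It follows that all $C_j$ with
$j\geq\max(i^*,1)$ decide $i^*$. Hence a call $\mathtt{climb}(i)$ returns true
iff $i=i^*$. An index is proposed only after its register is written, so
$e^*=R[i^*]$ is $e_0$ or the argument of a claim. A claim that returns true has
argument $R[i^*]=e^*$.

Conversely, consider a call $\mathtt{claim}(e^*)$. It suffices to show that it
calls $\mathtt{climb}(i^*)$. If $i^*\geq1$, this call wrote $R[i^*]$, and so it
does. If $i^*=0$, then $0$ was proposed to $C_1$. If the proposal came from
$\mathtt{climb}(0)$, we are done, because only this claim can make that call.
Otherwise it came from $\mathtt{choose}$, which therefore found
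$R[1],\dots,R[n]$ all empty after writing $R[0]$. The claiming thread's own
register is nonempty by the time it reads $R[0]$. So it reads $R[0]$ after that
write, finds $e^*$, and calls $\mathtt{climb}(0)$.
\end{proof}

\subsection*{The Construction}

We keep the current epoch in a word with swaps only, implemented over a log $L$
by the wait-free version of Figure~\ref{fig:log}. Each epoch $e$ also has its own
log $L_e$.
\begin{itemize}
\item A call $x$ of an instruction in $G$ \emph{announces} itself by adding to
$L$ a note that names $x$ and its instruction. Let $S$ be the set returned. It
obtains an epoch $e(x)$ by calling $\mathtt{choose}(\val(S))$ in its own copy of
the assignment protocol. It then adds itself to $L_{e(x)}$ and receives a set $T$
of calls. It returns the result of applying the instructions of $T$ to the value
of $e(x)$.
\item A call of $\swap_c$ swaps in a fresh epoch with value $c$. Let $S$ be the
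set returned when it adds its effective entry, so that it closes $e=\val(S)$. For
each call $x$ announced in $S$, it runs $\mathtt{claim}(e)$ in the copy belonging
to $x$. It returns the result of applying to the value of $e$ the instructions of
those calls for which the claim returned true.
\end{itemize}
The order of application is immaterial, because the members of $G$ commute.

\begin{thm}\label{thm:three}
For every $n$, a word whose instructions are the swaps and a commuting family has
a wait-free $n$-thread implementation from $3$-consensus objects and registers.
\end{thm}
\begin{proof}
The logs are available by Fact~\ref{fact:aww} and Lemma~\ref{lem:log}. Swapping
an epoch is wait-free by Theorem~\ref{thm:interfering}, and all other loops range
over finite sets. So the construction is wait-free. Every finite trace can thus
be extended to one without pending calls, and it suffices to linearize such
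traces.

Each epoch is closed at most once, so Lemma~\ref{lem:assign} applies to each
announced call $x$. The epoch $e(x)$ was either current when $x$ was announced,
or is closed by a swap that saw the announcement. In both cases, if $e(x)$ is
closed at all, it is closed after the announcement, and its closer makes a claim
for $x$. By the lemma, the closer of any epoch $e$ obtains true for exactly the
calls $x$ with $e(x)=e$.

Linearize each swap when it adds its effective entry. Linearize $x$ when it adds
itself to $L_{e(x)}$ if $e(x)$ is still current then, and otherwise immediately
before $e(x)$ is closed. Break ties by the order of addition to $L_{e(x)}$. This
point lies between the announcement and the response of $x$, and $e(x)$ is current
at it. So the calls of instructions in $G$ linearized during an epoch $e$ are
those with $e(x)=e$, in their order of addition to $L_e$. Each returns the value
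of $e$ transformed by its predecessors in this order. The closer returns the
value of $e$ transformed by all of them. The behavior is therefore legal.
\end{proof}

Together with Corollary~\ref{cor:main}, this places the swap-and-increment word
strictly between test-and-set and three-thread consensus for every $n\geq3$.

\section{Related Work}
\label{sec:related}

Common2 was introduced by Afek, Weisberger and Weisman~\cite{AWW93}. The closest
earlier results to ours are their constructions for commuting words and for
overwriting words. The second part of Theorem~\ref{thm:interfering} allows the
two kinds of instruction on one word, and Theorem~\ref{thm:split} shows that its
requirement of mutual overwriting cannot be dropped. Later work added stacks
(Afek, Gafni and Morrison~\cite{AGM07}) and queues (Dhulipala, Kripner and
\v{Z}u\v{z}i\'c~\cite{DKZ26}) to the class.

That the consensus number does not determine the power of an object was shown by
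Rachman~\cite{Rac94} for nondeterministic objects, and by Afek, Ellen and
Gafni~\cite{AEG16} for deterministic ones, who separated specially constructed
objects by set agreement. Chan, Hadzilacos and Toueg~\cite{CHT17} constructed
inequivalent objects with the same set agreement power. Attiya, Casta\~neda,
Hendler and Perrin~\cite{ACHP18} separated lock-freedom from wait-freedom using a
long-lived form of approximate agreement. Our results show that all three
phenomena occur in one bit of memory with set, clear and flip instructions.

Ellen, Gelashvili, Shavit and Zhu~\cite{EGSZ16} observed that putting two weak
instructions on one location can raise the consensus number from two to infinity.
In our case the combination is interfering, so neither the consensus number nor
the set of solvable tasks changes. Families of read-modify-write instructions
closed under composition go back to Kruskal, Rudolph and Snir~\cite{KRS88}.

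Several lower bounds restrict how an implementation may linearize its calls.
Attiya, Casta\~neda and Enea~\cite{ACE24} exclude lock-free strongly linearizable
queues and stacks from test-and-set, swap and fetch-and-add. Censor-Hillel,
Petrank and Timnat~\cite{CPT15} starve a single call in implementations that do
not help. Theorem~\ref{thm:split} makes no such restriction. It uses the valency
method of Fischer, Lynch and Paterson~\cite{FLP85}, applied to the result of one
call. Valency arguments with different progress guarantees for different threads
appear in~\cite{IRT10,CHT17}. The counting of returned and written values is
modeled on the conditions of Chakraborty et al.~\cite{CHSV15} that no value is
invented or returned twice. The presentation by named violations is also theirs,
although their violations concern histories and ours concern specifications.

Our constructions use several known ideas. The order $\lhd$ follows the dominance
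relation of Aspnes and Herlihy~\cite{AH90}. They, like Anderson and
Moir~\cite{AM93}, implement commuting and overwriting operations from registers,
in a setting where updates cannot return the previous state. The log is close to
the object by which David, Brodsky and Fich~\cite{DBF05} characterize Common2,
and its encoding in interleaved bits is used in~\cite{ACE24}. The nested
round-robin of Section~\ref{sec:sufficient} is inspired by the memory structures
of strategies in Muller games~\cite{DJW97}.

\section{Conclusion}
\label{sec:conclusion}

Swap and increment are strictly more powerful on one word than on separate words,
even though the combined word still has consensus number two. For finite words
with swap that are interfering or closed under composition, two violations
account for every failure of wait-free implementability from test-and-set.

The classification does not cover all read-modify-write words. Both violations
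are obstructions for every word with swap, but their absence does not always
imply nestedness. An example is the word over $\{\bot,0,1,2\}$ with swap and, for
each $i$ modulo $3$, the conditional write with target $i$ and basin
$\{\bot,i-1,i\}$. We do not know whether it is in Common2. For words without swap
we have given only sufficient conditions. Finally, our constructions use
unbounded space, and we have not tried to make them efficient.

\begin{thebibliography}{99}

\bibitem{AEG16} Y.~Afek, F.~Ellen, and E.~Gafni.
Deterministic objects: Life beyond consensus. In \emph{PODC}, 2016.

\bibitem{AGM07} Y.~Afek, E.~Gafni, and A.~Morrison.
Common2 extended to stacks and unbounded concurrency.
\emph{Distributed Computing}, 20(4), 2007.

\bibitem{AWW93} Y.~Afek, E.~Weisberger, and H.~Weisman.
A completeness theorem for a class of synchronization objects.
In \emph{PODC}, 1993.

\bibitem{AM93} J.~H. Anderson and M.~Moir.
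Towards a necessary and sufficient condition for wait-free synchronization.
In \emph{WDAG}, 1993.

\bibitem{AH90} J.~Aspnes and M.~Herlihy.
Wait-free data structures in the asynchronous PRAM model. In \emph{SPAA}, 1990.

\bibitem{ACE24} H.~Attiya, A.~Casta\~neda, and C.~Enea.
Strong linearizability using primitives with consensus number 2.
In \emph{PODC}, 2024. arXiv:2402.13618.

\bibitem{ACHP18} H.~Attiya, A.~Casta\~neda, D.~Hendler, and M.~Perrin.
Separating lock-freedom from wait-freedom. In \emph{PODC}, 2018.

\bibitem{CPT15} K.~Censor-Hillel, E.~Petrank, and S.~Timnat.
Help! In \emph{PODC}, 2015.

\bibitem{CHSV15} S.~Chakraborty, T.~A. Henzinger, A.~Sezgin, and V.~Vafeiadis.
Aspect-oriented linearizability proofs.
\emph{Logical Methods in Computer Science}, 11(1:20), 2015.

\bibitem{CHT17} D.~Y.~C. Chan, V.~Hadzilacos, and S.~Toueg.
Life beyond set agreement. In \emph{PODC}, 2017.

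\bibitem{DBF05} M.~David, A.~Brodsky, and F.~E. Fich.
Restricted stack implementations. In \emph{DISC}, 2005.

\bibitem{DKZ26} L.~Dhulipala, M.~Kripner, and G.~\v{Z}u\v{z}i\'c.
The FIFO queue is in Common2. arXiv:2612.22825, 2026.

\bibitem{DJW97} S.~Dziembowski, M.~Jurdzi\'nski, and I.~Walukiewicz.
How much memory is needed to win infinite games? In \emph{LICS}, 1997.

\bibitem{EGSZ16} F.~Ellen, R.~Gelashvili, N.~Shavit, and L.~Zhu.
A complexity-based hierarchy for multiprocessor synchronization.
In \emph{PODC}, 2016.

\bibitem{FLP85} M.~J. Fischer, N.~A. Lynch, and M.~S. Paterson.
Impossibility of distributed consensus with one faulty process.
\emph{J. ACM}, 32(2), 1985.

\bibitem{Her91} M.~Herlihy.
Wait-free synchronization. \emph{ACM TOPLAS}, 13(1), 1991.

\bibitem{HS08} M.~Herlihy and N.~Shavit.
\emph{The Art of Multiprocessor Programming}, Chapter~5. Morgan Kaufmann, 2008.

\bibitem{HW90} M.~Herlihy and J.~M. Wing.
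Linearizability: A correctness condition for concurrent objects.
\emph{ACM TOPLAS}, 12(3), 1990.

\bibitem{IRT10} D.~Imbs, M.~Raynal, and G.~Taubenfeld.
On asymmetric progress conditions. In \emph{PODC}, 2010.

\bibitem{KRS88} C.~P. Kruskal, L.~Rudolph, and M.~Snir.
Efficient synchronization on multiprocessors with shared memory.
\emph{ACM TOPLAS}, 10(4), 1988.

\bibitem{Rac94} O.~Rachman.
Anomalies in the wait-free hierarchy. In \emph{WDAG}, 1994.

\end{thebibliography}

\end{document}
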